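\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bC{\mathbb{C}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bT{\mathbb{T}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cH{\mathcal{H}}
\newcommand\cP{\mathcal{P}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fr{\mathfrak{r}}
\newcommand\af{\boldsymbol{a}}
\newcommand\per{\mathsf{S}}
\DeclareMathOperator\Hom{Hom}
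\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\HH{HH}
\DeclareMathOperator\HC{HC}
\DeclareMathOperator\Des{Des}
\DeclareMathOperator\Sym{Sym}

\begin{document}

\title[Irreducible representations and the based ring]{Irreducible representations of Coxeter groups and Lusztig's based ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Coxeter group of finite rank, we prove that the irreducible complex representations attached to a two-sided cell are in canonical bijection with the simple modules of Lusztig's based ring of that cell. The same holds for the Hecke algebra whenever its finite parabolic subalgebras are semisimple. We deduce this from a vanishing theorem for the Tor groups of ideals spanned by Kazhdan--Lusztig basis elements.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

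Kazhdan and Lusztig \cite{KL79} divided an arbitrary Coxeter group $(W,S)$ into cells. To each two-sided cell $\cC$, Lusztig \cite{LuII} attached a number $\af(\cC)$ and a based ring $J_\cC$, which does not involve the parameter $q$ of the Hecke algebra $H_q$. The ring $J=\bigoplus_\cC J_\cC$ is designed to describe the irreducible representations of $W$ and of $H_q$ simultaneously. If $W$ is finite, then $J\simeq\bC[W]$. If $W$ is an affine Weyl group, Lusztig \cite{LuIII} constructed a bijection between the simple modules of $H_q$ and those of $J$, when $q$ is $1$ or is not a root of unity. Xi \cite{Xi07} extended it to all $q$ at which the Poincar\'e polynomial of the finite Weyl group is nonzero. This bijection is a form of the Deligne--Langlands classification \cite{KL87}. Its proof uses that affine Hecke algebras are finite over their centres.

Much less is known for other Coxeter groups. Chen and Hu \cite{CH} proved that the function $\af$ is always bounded in finite rank. Consequently $J$ is always defined, and each irreducible representation is a quotient of the cell representation of a unique two-sided cell. Hu \cite{Hu} took up the problem of finding these quotients. He characterized the representations of $\af$-function value $1$, and classified the irreducible ones for simply laced graphs with at most one cycle. Already for this value there can be irreducible representations of infinite dimension \cite{Hu22}. The corresponding based ring is studied in \cite{Xu,DPWX}, and related constructions by quivers are given in \cite{Chen}.

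In this paper we treat all cells of all Coxeter groups of finite rank. Lusztig's method attaches a simple $J_\cC$-module to each irreducible representation with cell $\cC$. The difficulty is to show that every simple $J_\cC$-module occurs: when such a module is regarded as a representation of $H_q$, all the basis elements indexed by $\cC$ might act by zero. This does happen at certain roots of unity. We call $q$ \emph{admissible} if the Hecke algebras of the finite parabolic subgroups are semisimple. Every positive real number is admissible.

The first main result (Theorem \ref{thm-tor}) concerns a right ideal $\fr$ and a left ideal $\fl$ of the generic Hecke algebra, each spanned by Kazhdan--Lusztig basis elements. It says that, after any admissible specialization,
\[
\Tor_i^{H_q}(H_q/\fr,\,H_q/\fl)=0\qquad\text{for all } i>0 .
\]
In particular $\fr\fl=\fr\cap\fl$, and the two-sided ideals defined by cells are idempotent.

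The second main result (Theorem \ref{thm-class}) is the classification. For admissible $q$, the irreducible representations of $H_q$ with cell $\cC$ correspond bijectively to the simple $J_\cC$-modules. There is no restriction on dimension. Thus the theorem of Lusztig and Xi holds for every Coxeter group of finite rank, and the irreducible representations of $H_q$ are in canonical bijection with those of $W$. We also show that the $\af$-function value of a representation does not increase under extensions and is invariant under deformations (Corollary \ref{cor-a}).

The proof uses neither the centre nor a dual group. We categorify the product $\fr\fl$ by Soergel bimodules and filter the resulting cyclic complex by the length of loops in the Davis complex. The theorem of Elias and Williamson \cite{EW14}, together with the boundedness of $\af$, bounds the Hochschild homology of all steps of this filtration uniformly. On the other hand, the circle acts without fixed points on loops of positive length. It follows that in high degrees only the finite parabolic subgroups contribute to cyclic homology.

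This way of combining a homological bound with the periodicity operator goes back to Eckmann's work on the Bass conjecture \cite{Eck} and to Block's theorem on filtered algebras \cite{Bl}. Gluing a Hecke category from its finite parabolic subcategories is the theme of \cite{TT}. The role of idempotent cell ideals in classifying simple modules was emphasized by Koenig and Xi \cite{KX}.

We work with equal parameters and in characteristic zero. We do not settle Lusztig's conjecture that each two-sided cell meets a finite parabolic subgroup \cite[13.12]{Lu}. Nor do we obtain a formula for the $\af$-function value in terms of these subgroups, as hoped for in \cite[Remark 3.5]{Hu}.

Section \ref{sec-pre} collects the results that we quote. Section \ref{sec-tor} proves the vanishing theorem, and Section \ref{sec-class} derives the classification and its consequences.

\section{Preliminaries}\label{sec-pre}

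Throughout, $S$ is finite, and vector spaces and homology groups are over $\bC$ unless stated otherwise. We write $e$ for the identity of $W$, $\le$ for the Bruhat order, and $\Des(u)$ for the right descent set of $u$. A \emph{lower set} is a subset of $W$ closed downwards for $\le$. A subset $I\subseteq S$ is \emph{spherical} if $W_I$ is finite. Let $\cP$ be the poset of spherical subsets, and let $W^I=\{u\mid \Des(u)\cap I=\varnothing\}$.

\subsection{Cells and the based ring}

Let $\cH$ be the Hecke algebra over $\bC[v^{\pm1}]$, with standard basis $T_w$ and relations $(T_s-v)(T_s+v^{-1})=0$. Let $C_w$ be the basis of \cite{KL79}, so that $C_s=T_s-v$. Put $b_w=(-1)^{\ell(w)}C_w$ and $b_xb_y=\sum_z h_{x,y,z}b_z$. The $h_{x,y,z}$ are invariant under $v\mapsto v^{-1}$, and $\af(z)$ is their largest degree as $x,y$ vary.

\begin{theorem}[\cite{CH}]\label{thm-bound}
There is an integer $a_0$ such that $\af(z)\le a_0$ for all $z\in W$.
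\end{theorem}

A left, right or two-sided ideal of $\cH$ is \emph{based} if it is spanned by some of the $b_w$. For a two-sided cell $\cC$, let $\cH_{\le\cC}$ be the smallest based two-sided ideal containing the $b_w$ with $w\in\cC$. The remaining basis elements in it span a two-sided ideal $\cH_{<\cC}$.

The algebra $J_\cC$ has $\bC$-basis $\{t_w\mid w\in\cC\}$. The coefficient of $t_z$ in $t_xt_y$ is the coefficient of $v^{\af(\cC)}$ in $h_{x,y,z}$. By Theorem \ref{thm-bound} and \cite{EW14}, Lusztig's properties P1--P15 hold \cite[Chapter 15]{Lu}. They have the following consequences \cite[Chapter 18]{Lu}.

\begin{proposition}\label{prop-J}\leavevmode
\begin{enumerate}
\item For each $k$, the $b_w$ with $\af(w)>k$ span a two-sided ideal.
\item $J_\cC$ is associative. It has orthogonal idempotents $t_d$, indexed by the distinguished involutions in $\cC$, with $J_\cC=\bigoplus_{d,d'}t_dJ_\cC t_{d'}$. The space $J_\cC t_d$ is spanned by the $t_w$ with $w$ in the left cell of $d$.
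\item\label{J-comm} Identify $\cH_{\le\cC}/\cH_{<\cC}$ with $J_\cC[v^{\pm1}]$ by $b_w\mapsto t_w$. The left action of $\cH$ commutes with right multiplication by $J_\cC$, and the right action of $\cH$ commutes with left multiplication by $J_\cC$.
\end{enumerate}
\end{proposition}

We also need Geck's theorem on the induction of cells.

\begin{proposition}[{\cite[\S3]{Geck}}]\label{prop-geck}
If $\fl$ is a based left ideal of a parabolic subalgebra $\cH_I$, then $\cH\fl$ is a based left ideal of $\cH$. The same holds for right ideals.
\end{proposition}

For a homomorphism $\chi:\bC[v^{\pm1}]\to\bC$, a subscript $\chi$ denotes specialization. We abbreviate $H=\cH_\chi$ and $H_I=(\cH_I)_\chi$.

\begin{definition}
The specialization $\chi$ is \emph{admissible} if $H_I$ is semisimple for every $I\in\cP$.
\end{definition}

With $q=\chi(v)^2$, this means that $\sum_{w\in W_I}q^{\ell(w)}\ne0$ for all $I\in\cP$ \cite{GU}. The choice $\chi(v)=1$ is admissible and gives $H=\bC[W]$.

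For a functor $\Phi$ on $\cP$, let $C_\bullet(\cP;\Phi)$ be the usual chain complex, with $k$-th term $\bigoplus_{I_0\subsetneq\dots\subsetneq I_k}\Phi(I_0)$. The next lemma is standard; compare \cite{OS} for the affine case.

\begin{lemma}\label{lem-res}
Let $\chi$ be admissible and let $V$ be an $H$-module. Then $C_\bullet(\cP;I\mapsto H\otimes_{H_I}V)$ is a projective resolution of $V$.
\end{lemma}

\begin{proof}
The terms are projective because $H_I$ is semisimple. Filter $H\otimes_{H_I}V=\bigoplus_{u\in W^I}T_u\otimes V$ by $\ell(u)$. The graded piece belonging to $u$ is $V$ tensored with the relative chain complex of $(\cP,\cP_u)$, where $\cP_u=\{I\mid I\cap\Des(u)\neq\varnothing\}$. The poset $\cP$ has a least element, and $\cP_e$ is empty. For $u\ne e$ the set $\Des(u)$ is spherical, and the inclusions $I\supseteq I\cap\Des(u)\subseteq\Des(u)$ contract $\cP_u$.
\end{proof}

\subsection{Soergel bimodules}

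By a \emph{realization} we mean a real vector space $\fh$ with linearly independent families $\alpha_s\in\fh^*$ and $\alpha_s^\vee\in\fh$ such that $\alpha_s(\alpha_t^\vee)=-2\cos(\pi/m_{st})$. In each dimension at least $2|S|$ there is exactly one, up to isomorphism. It is the sum of the realization used in \cite{So,EW14} and a trivial representation. We fix the one of dimension $4|S|$.

Let $R=\Sym(\fh^*\otimes\bC)$, with generators in degree $2$, and let $\cB$ be a small category equivalent to that of Soergel bimodules. We write tensor products over $R$ by juxtaposition. The symbol $\Hom$ denotes maps of degree zero, and $\Hom^\bullet(X,Y)=\bigoplus_k\Hom(X,Y(k))$. The indecomposable objects are the $B_w(k)$, and each object $B$ has a two-sided dual $B^\vee$, with $B_w^\vee\simeq B_{w^{-1}}$.

For a lower set $U$, let $\cB^U$ consist of the sums of shifts of the $B_w$ with $w\in U$. Let $\Hom^\bullet_{\not<w}$ denote the quotient of $\Hom^\bullet$ by the maps factoring through $\cB^{\{y\mid y<w\}}$.

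\begin{theorem}\label{thm-soergel}\leavevmode
\begin{enumerate}
\item\label{B-pos} \cite{So,EW14} The rule $B_w(k)\mapsto v^kb_w$ identifies the complexified split Grothendieck ring of $\cB$ with $\cH$. The space $\Hom^\bullet(B_x,B_y)$ vanishes in negative degrees. Its part of degree zero is $\bC$ if $x=y$, and zero otherwise.
\item\label{B-cell} \cite{Li}, \cite[\S6]{EW16} For $X,Y\in\cB$, the graded $R$-modules $\Hom^\bullet_{\not<w}(X,B_w)$ and $\Hom^\bullet_{\not<w}(B_w,Y)$ are free. Lift homogeneous bases to maps $f_{w,i}$ and $g_{w,j}$. The composites $g_{w,j}f_{w,i}$ form a finite $R$-basis of $\Hom^\bullet(X,Y)$, and those with $w\in U$ span the maps factoring through $\cB^U$.
\item\label{B-rouq} \cite{LW}, \cite[\S6]{EW14} Let $\nabla_w$ be the minimal complex of the product of the Rouquier complexes $R(-1)\to B_s$ along a reduced word for $w$. It lies in degrees $\le0$, with $B_w$ in degree $0$. If $\ell(xy)=\ell(x)+\ell(y)$, then $\nabla_x\nabla_y$ is homotopy equivalent to $\nabla_{xy}$. For $X\in\cB$, the complex $\Hom^\bullet(X,\nabla_w)$ is a resolution of $\Hom^\bullet_{\not<w}(X,B_w)$.
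\end{enumerate}
\end{theorem}

\subsection{The Davis complex}

Let $\Sigma$ be the Davis complex with Moussong's CAT(0) metric $d$; see \cite{Da}. The group $W$ acts properly by isometries. The wall fixed by a reflection is the intersection of two closed convex half-spaces. The fundamental chamber $K$ is a finite complex and a strict fundamental domain. It is the intersection of one half-space for each $s\in S$.

Put $K_s=\{x\in K\mid sx=x\}$. The stabilizer of $x\in K$ is generated by the $s$ with $x\in K_s$, and $\bigcap_{s\in I}K_s\ne\varnothing$ exactly when $I$ is spherical. The function $d$ is convex on $\Sigma\times\Sigma$.

\begin{lemma}\label{lem-metric}
Let $x,x',x''\in K$, $y\le u$ and $y'\le u'$. Then
\[
d(x,yx')\le d(x,ux'),\qquad d(x,yy'x'')\le d(x,ux')+d(x',u'x'').
\]
\end{lemma}

\begin{proof}
For the first inequality we may assume that $y=tu<u$ for a reflection $t$. The geodesic from $x$ to $ux'$ meets the wall of $t$. Reflecting its final part gives a path of the same length from $x$ to $yx'$. The second inequality follows from the first and the triangle inequality.
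\end{proof}

We write $C_\bullet(Y)$ for the singular chains of a space $Y$.

\begin{lemma}\label{lem-nerve}
Let $Y_1,\dots,Y_m$ be compact convex subsets of a CAT(0) space. The homology of the complex $\sum_iC_\bullet(Y_i)$ is dual to the \v Cech cohomology of $\bigcup_iY_i$.
\end{lemma}

\begin{proof}
All nonempty intersections are contractible. Hence the nerve of the family computes the first group by the Mayer--Vietoris resolution, and the second by Leray's theorem for finite closed covers.
\end{proof}

\subsection{Cyclic homology}

We refer to \cite[Chapters 1, 2, 6, 7]{Lo}. A small linear category $A$ has a cyclic module $C(A)$. Its $n$-th term is spanned by the tensors $a_0\otimes\dots\otimes a_n$ of cyclically composable morphisms. For a bimodule $L$, the Hochschild complex is denoted by $C(A;L)$. Its homology $\HH_*(A;L)$ is unchanged when direct sums and direct summands are adjoined to $A$.

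A cyclic module $F$ is a functor on $\Lambda^{\mathrm{op}}$, where $\Lambda$ is Connes' category, and $\HC_*(F)=H_*(\Lambda^{\mathrm{op}};F)$. There is an exact sequence
\begin{equation}\label{eq-connes}
\HC_{n+2}(F)\xrightarrow{\ \per\ }\HC_n(F)\longrightarrow\HH_{n+1}(F).
\end{equation}
Let $\bT=\bR/\bZ$. The classifying space of $\Lambda^{\mathrm{op}}$ is $B\bT$, and $\per$ is the cap product with a generator $c$ of $H^2(B\bT)$. The homotopy colimit over $\Lambda^{\mathrm{op}}$ of a cyclic object in simplicial sets is the Borel construction of the $\bT$-action on its realization.

\section{Products of based ideals}\label{sec-tor}

\subsection{Overview}

In this section we fix a based right ideal $\fr$ and a based left ideal $\fl$ of $\cH$.

\begin{theorem}\label{thm-tor}
Let $\chi$ be admissible. Then multiplication is an isomorphism
\[
\fr_\chi\otimes_H\fl_\chi\xrightarrow{\ \sim\ }\fr_\chi\cap\fl_\chi,
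\]
and $\Tor_i^H(\fr_\chi,\fl_\chi)=0$ for $i>0$. Equivalently, $\Tor_i^H(H/\fr_\chi,H/\fl_\chi)=0$ for all $i>0$.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item Some condition on $\chi$ is needed already in type $A_1$, since $b_s^2=(v+v^{-1})b_s$.
\item If $\chi(v)=1$ and both ideals are spanned by the $b_w$ with $w\ne e$, the theorem reduces to the rational acyclicity of $W$.
\end{enumerate}
\end{remark}

We shall construct a category $A$ with Grothendieck group $\fr\cap\fl$, and subcategories $A_I$ whose Grothendieck groups specialize to $\fr_\chi\otimes_{H_I}\fl_\chi$. By Lemma \ref{lem-res}, the theorem amounts to saying that the latter groups form a resolution of the former. This will follow from Propositions \ref{prop-HH} and \ref{prop-nil}.

\subsection{A category of factorized bimodules}

The objects of $A$ are the pairs $(M,N)$ of Soergel bimodules whose classes lie in $\fr$ and $\fl$, respectively. If $(M,N)$ is an object, so is $(MB,B'N)$ for all $B,B'\in\cB$. The morphisms from $(M,N)$ to $(M',N')$ are the elements of
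\begin{equation}\label{eq-adj}
\Hom(MN,M'N')\simeq\Hom(M'^\vee M,\,N'N^\vee).
\end{equation}
Given $B\in\cB$, $f:M\to M'B$ and $g:BN\to N'$, put $[f,g]=(1\otimes g)(f\otimes1)$. We say that this morphism \emph{passes through} $B$. On the right side of \eqref{eq-adj}, such morphisms are exactly the maps factoring through $B$. We have
\begin{equation}\label{eq-comp}
[f',g']\,[f,g]=[(f'\otimes1)f,\ g'(1\otimes g)],
\end{equation}
which passes through $B'B$ if $[f',g']$ passes through $B'$.

For a lower set $U$, let $A^U$ consist of the morphisms passing through $\cB^U$. By Theorem \ref{thm-soergel}\eqref{B-cell}, we can fix a basis of each morphism space, and give each basis element a \emph{label} in $W$, so that $A^U$ is spanned by the basis elements with labels in $U$. The set $\{yy'\mid y\le u,\ y'\le u'\}$ is a lower set, and it contains the indices of the summands of $B_uB_{u'}$. Therefore:
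\begin{equation}\label{eq-label}
\parbox{0.82\textwidth}{a product of basis elements with labels $u,u'$ is a linear combination of basis elements with labels $yy'$, where $y\le u$ and $y'\le u'$.}
\end{equation}
In particular $A_I:=A^{W_I}$ is a subcategory with the same objects as $A$. The morphisms of $A_\varnothing$ form the degree zero part of $\Hom^\bullet(M,M')\otimes_R\Hom^\bullet(N,N')$.

Put $A^{[u]}=A^{\{y\le u\}}/A^{\{y<u\}}$. For $I\in\cP$ and $u\in W^I$, put $A^{[uW_I]}=A^U/A^{U\setminus uW_I}$, where $U$ is the lower set generated by $uW_I$. These are right modules over $A_\varnothing$ and $A_I$, respectively.

\begin{lemma}\label{lem-coset}
For $I\in\cP$ and $u\in W^I$, composition induces a quasi-isomorphism $A^{[u]}\otimes^{\mathbf L}_{A_\varnothing}A_I\to A^{[uW_I]}$.
\end{lemma}

\begin{proof}
Fix a source $(M,N)$ and a target $(M',N')$. By adjunction and Theorem \ref{thm-soergel}\eqref{B-rouq}, the complexes $\Hom^\bullet(M,M'\nabla_y)$ and $\Hom^\bullet(N,\nabla_{y^{-1}}N')$ are resolutions of the free $R$-modules
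\[
\Hom^\bullet_{\not<y}(M'^\vee M,B_y)\quad\text{and}\quad\Hom^\bullet_{\not<y}(B_y,N'N^\vee).
\]
Their terms are free as well. By the K\"unneth formula and Theorem \ref{thm-soergel}\eqref{B-cell}, composition with the evaluation map $B_yB_{y^{-1}}\to R$ gives a resolution
\begin{equation}\label{eq-rouq}
A_\varnothing\bigl(-,(M'\nabla_y,\nabla_{y^{-1}}N')\bigr)\longrightarrow A^{[y]}\bigl(-,(M',N')\bigr).
\end{equation}
Its terms are sums of representable modules, hence projective. It is natural in $M'$ and $N'$, so it remains a quasi-isomorphism when these are bounded complexes.

By \eqref{eq-rouq} with $y=u$, the derived tensor product in the lemma is computed by
\[
A_I\bigl((M,N),(M'\nabla_u,\nabla_{u^{-1}}N')\bigr).
\]
Filter this complex by the labels $y\in W_I$. By \eqref{eq-rouq}, the piece belonging to $y$ is quasi-isomorphic to
\[
A_\varnothing\bigl((M,N),(M'\nabla_u\nabla_y,\nabla_{y^{-1}}\nabla_{u^{-1}}N')\bigr).
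\]
Since $\ell(uy)=\ell(u)+\ell(y)$, this is in turn quasi-isomorphic to $A^{[uy]}((M,N),(M',N'))$. Thus the higher Tor groups vanish, and $\Tor_0$ has the same finite dimension as $A^{[uW_I]}((M,N),(M',N'))$.

It remains to see that composition is onto. As $B_{uy}$ is a summand of $B_uB_y$, it suffices to consider a morphism $[f,g]$ passing through $B_uB_y$. It equals $[1,g]\,[f,1]$, with intermediate object $(M'B_u,B_yN)$. The two factors pass through $B_u$ and $B_y$.
\end{proof}

\subsection{The finite parabolic subcategories}

Let $G_I$ be the complexified split Grothendieck group of the category obtained from $A_I$ by adjoining sums and summands. The shift of $M$ makes it a $\bC[v^{\pm1}]$-module. Each object of this category has an underlying Soergel bimodule.

\begin{proposition}\label{prop-local}
Let $I\in\cP$. Every object of $A_I$ is uniquely a sum of indecomposable summands. These can be listed as $P(k)$, with $k\in\bZ$ and $P$ in a set $\Pi_I$, so that the following hold.
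\begin{enumerate}
\item\label{loc-1} Each $P(k)$ has endomorphism ring $\bC$. A nonzero morphism $P(k)\to P'(k')$ between distinct objects has $k'>k$.
\item\label{loc-2} The bimodule underlying $P\in\Pi_I$ is a sum of bimodules $B_z(j)$ with $|j|\le a_0$.
\item\label{loc-3} For admissible $\chi$, the rule $[M]\otimes[N]\mapsto[(M,N)]$ is an isomorphism $\fr_\chi\otimes_{H_I}\fl_\chi\to(G_I)_\chi$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first suppose that $\fr=\fl=\cH$. The idea is to compare $A_I$ with Soergel bimodules for the Coxeter group
\[
\widetilde W=W_1*_{W_I}W_2,
\]
where $W_1,W_2$ are copies of $W$. Its rank is at most $2|S|$, so it has a realization of dimension $\dim\fh$. By uniqueness of realizations we may take the underlying space to be $\fh$, with $W_1$ acting as $W$ and $W_2$ as $\gamma W\gamma^{-1}$. Here $\gamma$ is a linear automorphism fixing $\alpha_s$ and $\alpha_s^\vee$ for $s\in I$. Twisting by $\gamma$ is a monoidal equivalence $N\mapsto N^\gamma$ from $\cB$ to the Soergel bimodules of $W_2$.

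Let $\widetilde A^\bullet$ be the graded category with the same objects as $A$ and with morphisms
\[
\Hom^\bullet(MN^\gamma,M'N'^\gamma)\simeq\Hom^\bullet\bigl(M'^\vee M,(N'N^\vee)^\gamma\bigr).
\]
Let $A_I^\bullet$ be the version of $A_I$ with morphisms of all degrees.

Write $R=R_I\otimes\Sym(Z)$, where $R_I$ is generated by the $\alpha_s$ with $s\in I$, and $Z=(\fh^*\otimes\bC)^{W_I}$. The objects and graded morphism spaces of $\cB^{W_I}$ come from those over $R_I$ by tensoring with $\Sym(Z)$. The automorphism $\gamma$ is trivial on $R_I$ and preserves $Z$. So we may identify $B^\gamma=B$ for $B\in\cB^{W_I}$, and then $h^\gamma\equiv h$ modulo $Z$ for every morphism $h$ between such bimodules.

By Theorem \ref{thm-soergel}\eqref{B-cell} for $\widetilde W$, only elements of $W_1\cap W_2=W_I$ index basis elements in $\widetilde A^\bullet$. Hence $\widetilde A^\bullet$ is spanned by the morphisms $[f,g^\gamma]$ passing through $\cB^{W_I}$. Multiplication by an element of $Z$ between the two tensor factors therefore commutes with all morphisms, both in $A_I^\bullet$ and in $\widetilde A^\bullet$. We claim that $[f,g]\mapsto[f,g^\gamma]$ defines an isomorphism of categories
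\begin{equation}\label{eq-modZ}
A_I^\bullet/(Z)\simeq\widetilde A^\bullet/(Z).
\end{equation}

Indeed, for a fixed source and target, consider the space of bilinear symbols $[f,g]$ passing through $\cB^{W_I}$. Impose the relations $[hf,g]=[f,gh]$ for morphisms $h$ in $\cB^{W_I}$ of any degree, and $[zf,g]=0$ for $z\in Z$. This space maps onto both sides of \eqref{eq-modZ}. It is spanned over $R_I$ by the symbols $[f_{w,i},g_{w,j}]$ with $w\in W_I$. To see this, reduce to symbols passing through a single $B_w$, expand $f$ and $g$ modulo lower terms, and apply the first relation and induction on $w$ to the lower terms. By Theorem \ref{thm-soergel}\eqref{B-cell}, these symbols map to an $R_I$-basis of each side. Composition is given on both sides by \eqref{eq-comp}. The claim follows.

All the graded morphism spaces are bounded below and finite dimensional in each degree. So $(Z)$ meets each algebra of degree zero endomorphisms in a nilpotent ideal, and idempotents and isomorphisms lift modulo $(Z)$. By \eqref{eq-modZ}, the two categories have the same indecomposable summands, occurring with the same multiplicities. In $\widetilde A^\bullet$ these are the shifts of the $B_w$ with $w\in W_1W_2$. Let $P_w$ be the object corresponding to $B_w$.

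Now \eqref{loc-1} follows from Theorem \ref{thm-soergel}\eqref{B-pos} for $\widetilde W$, from \eqref{eq-modZ}, and from the graded Nakayama lemma over $\Sym(Z)$. Each $w\in W_1W_2$ can be written as $xy$, with $x\in W_1$, $y\in W_2$ and $\ell(w)=\ell(x)+\ell(y)$. Then $P_w$ is a summand of $(B_x,B_y)$, so its underlying bimodule is a summand of $B_xB_y$ in $\cB$. Theorem \ref{thm-bound} gives \eqref{loc-2}.

For general $\fr,\fl$ we only pass to a full subcategory, so \eqref{loc-1} and \eqref{loc-2} still hold. Let $\widetilde\cH$ be the Hecke algebra of $\widetilde W$, and $\cH_1,\cH_2$ the two copies of $\cH$ in it. Then $G_I$ is the submodule of
\[
\cH_1\cH_2\simeq\cH\otimes_{\cH_I}\cH
\]
spanned by the basis elements $b_w$ occurring in products $b_xb_y$, with $b_x\in\fr\subseteq\cH_1$ and $b_y\in\fl\subseteq\cH_2$. By Proposition \ref{prop-geck}, these lie in $\fr\widetilde\cH$. The left $\cH_1$-module $\widetilde\cH$ is free on the $T_y$ with $y$ minimal in $W_1y$, and part of this basis spans $\cH_1\cH_2$. Hence $G_I\subseteq\fr\otimes_{\cH_I}\cH$. Similarly $G_I\subseteq\cH\otimes_{\cH_I}\fl$.

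As $G_I$ is spanned by part of a basis, $(G_I)_\chi$ embeds in $H\otimes_{H_I}H$. Since $H_I$ is semisimple, $\fr_\chi$ and $\fl_\chi$ have $H_I$-stable complements in $H$. Thus
\[
\fr_\chi\otimes_{H_I}\fl_\chi\subseteq(G_I)_\chi\subseteq(\fr_\chi\otimes_{H_I}H)\cap(H\otimes_{H_I}\fl_\chi)=\fr_\chi\otimes_{H_I}\fl_\chi,
\]
which proves \eqref{loc-3}.
\end{proof}

\begin{corollary}\label{cor-local}
Let $I\in\cP$.
\begin{enumerate}
\item\label{cor-1} $\HH_0(A_I)=G_I$ and $\HH_0(A)=\fr\cap\fl$. The higher Hochschild homology of $A_I$ and of $A$ vanishes.
\item\label{cor-2} If $U$ is a lower set with $W_IUW_I=U$, then $\HH_n(A_I;A^U)=0$ for $n>2a_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Compute with the normalized Hochschild complex on the objects $P(k)$. By Proposition \ref{prop-local}\eqref{loc-1}, a chain of degree $n$ consists of morphisms $P_0(k_0)\to\dots\to P_n(k_n)$ with $k_0<\dots<k_n$, together with a coefficient $P_n(k_n)\to P_0(k_0)$. If the coefficient lies in $A_I$, it vanishes unless $n=0$. If it lies in $A^U$, it is a map of the underlying bimodules. By Proposition \ref{prop-local}\eqref{loc-2} and Theorem \ref{thm-soergel}\eqref{B-pos}, it then vanishes unless $k_n-a_0\le k_0+a_0$.

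The indecomposable summands in $A$ are the $B_z(k)$ with $b_z\in\fr\cap\fl$. Each of them occurs, because $B_z$ is a summand of $B_z(B_z^\vee B_z)$. So the same argument applies to $A$.
\end{proof}

\subsection{Loops of bounded length}

For $w_0,\dots,w_n\in W$ and $x\in K$, define
\[
\rho_x(w_0,\dots,w_n)=\min\Bigl\{\sum_{i=0}^n d(x_i,w_ix_{i+1})\Bigm| x_i\in K,\ x_0=x_{n+1}=x\Bigr\},
\]
and put $\rho=\min_{x\in K}\rho_x$. A \emph{basis tensor} is a tensor product of our basis morphisms. For $r\ge0$, let $F_r\subseteq C(A)$ be spanned by the basis tensors whose sequence of labels has $\rho\le r$. By \eqref{eq-label} and Lemma \ref{lem-metric}, this is a cyclic submodule. We have $C(A)=\bigcup_rF_r$. Since $K$ is a strict fundamental domain,
\[
F_0=\sum_{I\in\cP}C(A_I).
\]

We begin with a geometric lemma. Fix $r$ and $w_1,\dots,w_n\in W$, where $n\ge0$. For $u,u'\in W$, let $\widetilde Y(u,u')$ be the set of $(x,x_1,\dots,x_{n+1})\in K^{n+2}$ such that
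\[
d(x,u'x_1)+\sum_{i=1}^nd(x_i,w_ix_{i+1})+d(x_{n+1},ux)\le r .
\]
Let $Y(u,u')\subseteq K$ be its projection to the first factor. Both sets are compact and convex.

\begin{lemma}\label{lem-flow}
Let $u\ne e$ and $Y=Y(u,u')$. Then the complex
\[
C_\bullet(Y)\Big/\sum_{s\in\Des(u)}C_\bullet(Y\cap K_s)
\]
is acyclic.
\end{lemma}

\begin{proof}
We may assume that $\widetilde Y=\widetilde Y(u,u')$ is nonempty. Let $\widetilde Y_s\subseteq\widetilde Y$ be the preimage of $K_s$, and let $\widetilde Y'=\bigcup_{s\in\Des(u)}\widetilde Y_s$. The convex sets $\widetilde Y_s$ have the same nerve as the sets $Y\cap K_s$. By Lemma \ref{lem-nerve} and its proof, it suffices to show that $\widetilde Y'$ has the \v Cech cohomology of a point.

For $p=(x,x_1,\dots,x_{n+1})\in\widetilde Y$, let $\gamma_p:[0,1]\to\Sigma$ be the geodesic from $ux$ to $x_{n+1}$. Consider the compact set
\[
\Gamma=\Bigl\{(p,t)\Bigm|\gamma_p(t)\in\bigcup_{s\in\Des(u)}uK_s\Bigr\}.
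\]
The wall of $usu^{-1}$ separates $uK$ from $K$ exactly when $s\in\Des(u)$. For such $s$, convexity shows that $\gamma_p$ lies in the closed half-space containing $uK$ during an interval $[0,\beta_s]$, and in the opposite one during an interval $[\beta'_s,1]$, where $\beta'_s\le\beta_s$. For the other $s$, it stays on the side of $uK$. Hence the fibre of $\Gamma$ over $p$ is the nonempty interval $[\min_s\beta'_s,\min_s\beta_s]$. By the Vietoris--Begle theorem, $\Gamma$ has the \v Cech cohomology of $\widetilde Y$, which is that of a point.

For $(p,t)\in\Gamma$, replace $x$ by $x'=u^{-1}\gamma_p(t)$. The term $d(x_{n+1},ux)$ decreases by $d(x,x')$, and the term $d(x,u'x_1)$ increases by at most this amount. This defines a continuous map $\Gamma\to\widetilde Y'$ with section $p\mapsto(p,0)$. So $\widetilde Y'$ is a nonempty retract of $\Gamma$.
\end{proof}

\begin{proposition}\label{prop-HH}
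Let $n_0=2a_0+\dim K+1$. Then $\HH_n(F_r)=0$ for all $n>n_0$ and all $r\ge0$.
\end{proposition}

\begin{proof}
For a singular simplex $\sigma$ of $K$, let $I(\sigma)$ be the set of $s$ such that $\sigma$ lies in $K_s$. For $n\ge-1$, let $L_n(\sigma)$ be spanned by the composable basis tensors $a_0\otimes\dots\otimes a_{n+1}$ whose labels have $\rho_x\le r$ at every point $x$ of $\sigma$. By \eqref{eq-label} and Lemma \ref{lem-metric}, these spaces form a complex of $A_{I(\sigma)}$-bimodules under the bar differential. This complex is contracted by $a\mapsto1\otimes a$. Its last term is $L_{-1}(\sigma)=A^{U(\sigma)}$, where
\[
U(\sigma)=\{w\mid d(x,wx)\le r\text{ for all points $x$ of }\sigma\}.
\]
Passing to a face of $\sigma$ enlarges $I(\sigma)$ and $L_n(\sigma)$. So, with the singular boundary as one of the differentials, we can form the total complexes
\[
D=\bigoplus_{\sigma}\bigoplus_{n\ge0}C\bigl(A_{I(\sigma)};L_n(\sigma)\bigr),\qquad D'=\bigoplus_\sigma C\bigl(A_{I(\sigma)};A^{U(\sigma)}\bigr).
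\]
The augmentation $D\to D'$ is a quasi-isomorphism.

\emph{Step 1: $D'$ has no homology above degree $n_0$.} Consider the sets $K_s$ and the nonempty sets $\{x\in K\mid d(x,wx)\le r\}$, $w\in W$. They form a finite indexed family of compact convex sets. The \emph{type} of $\sigma$ is the subfamily of those containing $\sigma$; it determines $I(\sigma)$ and $U(\sigma)$. Filter $D'$ by the cardinality of the type. The piece of type $\tau$ is
\[
\Bigl(C_\bullet(K_\tau)\Big/\sum_{\tau'\supsetneq\tau}C_\bullet(K_{\tau'})\Bigr)\otimes C(A_I;A^U),
\]
where $K_\tau\subseteq K$ is the intersection of the members of $\tau$. A compact subset of $K$ has no \v Cech cohomology above degree $\dim K$. By Lemma \ref{lem-nerve}, the first factor therefore has no homology above degree $\dim K+1$. By Corollary \ref{cor-local}\eqref{cor-2}, the second has none above degree $2a_0$.

\emph{Step 2: $D$ is quasi-isomorphic to the Hochschild complex of $F_r$.} Define a chain map $D\to F_r$ by
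\[
a_0\otimes\dots\otimes a_{n+1}\longmapsto a_{n+1}a_0\otimes a_1\otimes\dots\otimes a_n
\]
on the part where the singular and Hochschild degrees are zero, and by zero elsewhere. It suffices to show that, for each fixed $n$, the double complex in the other two directions is a resolution of the $n$-th term of $F_r$.

These two differentials do not affect $a_1,\dots,a_n$. We may therefore fix these basis elements, with labels $w_1,\dots,w_n$. For $n=0$ we fix the object between $a_0$ and $a_1$. Write $I=I(\sigma)$, and let $u,u'$ be the labels of $a_{n+1},a_0$. The remaining double complex is spanned by the elements
\[
\sigma\otimes(a_{n+1}\otimes h_1\otimes\dots\otimes h_p\otimes a_0),\qquad h_i\in A_I,\quad\sigma\text{ lies in }Y(u,u').
\]
The last condition depends on $u$ only through $uW_I$. Put $V(u,\sigma)=\{u'\mid\sigma\text{ lies in }Y(u,u')\}$. This is a lower set, stable under left multiplication by $W_I$.

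Filter by the length of the shortest element of $uW_{I(\sigma)}$. The associated graded complex is a direct sum over $u\in W$. The summand for $u$ involves the simplices with $I(\sigma)\cap\Des(u)=\varnothing$, and its coefficient at $\sigma$ is the two-sided bar complex
\[
\mathrm{Bar}\bigl(A^{[uW_I]},A_I,A^{V(u,\sigma)}\bigr).
\]
By Lemma \ref{lem-coset}, the natural map from $\mathrm{Bar}(A^{[u]},A_\varnothing,A^{V(u,\sigma)})$ to this complex is a quasi-isomorphism. It is compatible with faces of $\sigma$. Make this replacement, and filter again by $\ell(u')$. The pieces are now the complexes of Lemma \ref{lem-flow} tensored with $\mathrm{Bar}(A^{[u]},A_\varnothing,A^{[u']})$. Thus the summand for $u$ is acyclic when $u\ne e$.

We are left with the subcomplex for $u=e$. Its coefficient at $\sigma$ is $\mathrm{Bar}(A_I,A_I,A^{V(e,\sigma)})$, which resolves $A^{V(e,\sigma)}$. So the subcomplex is quasi-isomorphic to the direct sum of the complexes $C_\bullet(Y(e,y))$, one for each basis morphism with label $y$. The convex set $Y(e,y)$ is nonempty if and only if $\rho(y,w_1,\dots,w_n)\le r$: use the triangle inequality in one direction, and take $x=x_{n+1}$ in the other. This is the required resolution.
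\end{proof}

\subsection{The periodicity operator}

\begin{proposition}\label{prop-nil}
For each $r$, some power of $\per$ is zero on $\HC_*(F_r/F_0)$.
\end{proposition}

\begin{proof}
The \emph{support} of $w\in W$ is the set of $s\in S$ with $s\le w$. The support of a collection of labels is the union of their supports.

\emph{Step 1: a bound on the labels.} By compactness there is $\varepsilon>0$ such that $\{s\mid d(x,sx)<\varepsilon\}$ is spherical for every $x\in K$. Suppose that $\rho(w_0,\dots,w_n)\le r$, and choose points $x_i$ attaining the minimum. Consider a cyclic interval $w_i,\dots,w_j$ which contributes $\lambda$ to the sum. If $s\le w_k$ for some $k$ in this interval, then Lemma \ref{lem-metric} gives
\[
d(x_i,sx_i)\le d(x_i,x_k)+d(x_k,sx_{k+1})+d(x_{k+1},x_i)\le2\lambda .
\]
So an interval with nonspherical support has $\lambda\ge\varepsilon/2$. Fix a positive integer $m\ge2r/\varepsilon$. Then there are at most $m$ pairwise disjoint intervals with nonspherical support.

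By \eqref{eq-label}, $F_r/F_0$ has a finite filtration whose subquotients $F^T$ are indexed by the nonspherical subsets $T\subseteq S$. Here $F^T$ has as basis the basis tensors in $F_r$ with support exactly $T$. By the long exact sequences in cyclic homology, it suffices to treat one $F^T$.

\emph{Step 2: reduction to a space with a circle action.} Let $Z_n$ be the set of sequences $(I_0,\dots,I_n)$ of subsets with union $T$, in which there are at most $m$ pairwise disjoint cyclic intervals with union $T$. Order $Z_n$ by termwise inclusion. These posets form a cyclic object: faces take the union of two neighbours, and degeneracies insert $\varnothing$. Let $\pi:\cZ\to\Lambda^{\mathrm{op}}$ be its Grothendieck construction, a cofibred category with fibres $Z_n$.

Define a functor $\Phi$ on $\cZ$ as follows. Its value at $(I_0,\dots,I_n)$ is spanned by the basis tensors of $F^T$ whose $i$-th label lies in $W_{I_i}$ for every $i$. By Step 1, the sequence of supports of each basis tensor of $F^T$ belongs to $Z_n$. So the restriction of $\Phi$ to $Z_n$ is a direct sum of representable functors, one for each basis tensor. Its colimit is $F^T_n$ and its higher derived colimits vanish. Hence the natural map
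\[
H_*(\cZ;\Phi)\longrightarrow H_*(\Lambda^{\mathrm{op}};F^T)=\HC_*(F^T)
\]
is an isomorphism. It carries the cap product with $\pi^*c$ to $\per$.

By Thomason's theorem \cite{Th}, $B\cZ$ is the homotopy colimit of the nerves of the $Z_n$. It is therefore the Borel construction of the realization $|Z|$ of this cyclic space. It remains to prove that $c$ is nilpotent in $H^*_\bT(|Z|)$.

\emph{Step 3: an equivariant map to a sphere.} The realization of the poset of subsets of $T$ is the cube $[0,1]^T$, and union is realized by the coordinatewise maximum. Thus a point of $|Z|$ is represented by points $\theta_0,\dots,\theta_n\in\bT$ in weak cyclic order, carrying weights $f_0,\dots,f_n\in[0,1]^T$. Two coinciding neighbours may be merged by taking the maximum of their weights, and a point of weight $0$ may be deleted. The circle acts by rotation. The weights come from a chain in $Z_n$. Hence $\max_if_i(s)=1$ for each $s\in T$, and the sequence of supports of the $f_i$ belongs to $Z_n$.

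Put $\kappa=2(m+1)$. For $s\in T$, define a function $g_s:\bT\to[0,1]$ by
\[
g_s(\theta)=\max\Bigl(0,\ \max_i\bigl(f_i(s)-\kappa\operatorname{dist}(\theta,\theta_i)\bigr)\Bigr).
\]
It is $\kappa$-Lipschitz and takes the value $1$. Choose $m+1$ disjoint open arcs of length $1/(m+1)$. By the definition of $Z_n$, there are an arc and an element $s\in T$ such that $f_i(s)=0$ whenever $\theta_i$ lies in this arc. Then $g_s$ vanishes at the midpoint of the arc.

We obtain a continuous equivariant map from $|Z|$ to the space $X$ of tuples $(g_s)_{s\in T}$ of $\kappa$-Lipschitz functions $\bT\to[0,1]$, at least one of which is onto. The space $X$ is compact in the uniform topology. At each of its points, some Fourier coefficient $\widehat g_s(j)$ with $j>0$ is nonzero. By compactness, finitely many of these coefficients have no common zero on $X$. They define an equivariant map to the unit sphere of a representation $\bC^k$ of $\bT$ with no zero weight. The Euler class of this representation is a nonzero multiple of $c^k$, and it vanishes on the sphere. Hence $c^k=0$ in $H^*_\bT(|Z|)$.
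\end{proof}

\subsection{Proof of Theorem \ref{thm-tor}}

Proposition \ref{prop-HH}, applied to $r$ and to $0$, shows that $\HH_{n+1}(F_r/F_0)=0$ for $n>n_0$. By \eqref{eq-connes}, the map $\per:\HC_{n+2}(F_r/F_0)\to\HC_n(F_r/F_0)$ is onto for these $n$. It is nilpotent by Proposition \ref{prop-nil}, so $\HC_n(F_r/F_0)=0$ for $n>n_0$. Since $n_0$ does not depend on $r$, we may pass to the direct limit:
\begin{equation}\label{eq-vanish}
\HC_n\bigl(C(A)/F_0\bigr)=0\qquad(n>n_0).
\end{equation}

In each degree, the functor $I\mapsto C(A_I)$ on $\cP$ is a direct sum of representable functors, one for each basis tensor with spherical support. So $C_\bullet(\cP;I\mapsto C(A_I))$ is a resolution of $F_0$ by cyclic modules. Composition of morphisms defines natural maps from $C(A_I)$ and $C(A)$ to the constant cyclic modules $\HH_0(A_I)=G_I$ and $\HH_0(A)=\fr\cap\fl$. By Corollary \ref{cor-local}\eqref{cor-1}, these maps induce isomorphisms on Hochschild homology, and hence on cyclic homology.

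Let $Q$ be the cone of the augmentation
\[
C_\bullet(\cP;I\mapsto G_I)\longrightarrow\fr\cap\fl .
\]
The cyclic homology of a constant cyclic module consists of one copy of it in each even degree. Therefore
\[
\HC_n\bigl(C(A)/F_0\bigr)\simeq\bigoplus_{j\ge0}H_{n-2j}(Q).
\]
By \eqref{eq-vanish}, $Q$ is acyclic.

Now $Q$ is a bounded complex of free $\bC[v^{\pm1}]$-modules, so $Q_\chi$ is acyclic too. By Proposition \ref{prop-local}\eqref{loc-3}, this says that $C_\bullet(\cP;I\mapsto\fr_\chi\otimes_{H_I}\fl_\chi)$, augmented by multiplication, is a resolution of $\fr_\chi\cap\fl_\chi$. By Lemma \ref{lem-res}, the same complex computes $\Tor^H_*(\fr_\chi,\fl_\chi)$. This proves the first form of the theorem.

Finally, the group $\Tor_i^H(H/\fr_\chi,H/\fl_\chi)$ equals $(\fr_\chi\cap\fl_\chi)/\fr_\chi\fl_\chi$ for $i=1$. It is the kernel of $\fr_\chi\otimes_H\fl_\chi\to H$ for $i=2$, and it is $\Tor_{i-2}^H(\fr_\chi,\fl_\chi)$ for $i>2$. So the two forms are equivalent. \qed

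\section{Classification of irreducible representations}\label{sec-class}

\subsection{Overview}

In this section $\chi$ is admissible. The \emph{$\af$-function value} $\af(V)$ of a nonzero $H$-module $V$ is the largest $\af(w)$ with $b_wV\ne0$. If $V$ is irreducible, there is a unique two-sided cell $\cC$ with
\[
\cH_{\le\cC}V\ne0\quad\text{and}\quad\cH_{<\cC}V=0,
\]
and then $\af(V)=\af(\cC)$; see \cite[Proposition 2.13]{Hu} and its proof. We call $\cC$ the \emph{cell of} $V$.

Fix $\cC$. After specialization, Proposition \ref{prop-J}\eqref{J-comm} makes $J_\cC$ an $H$-bimodule. All $J_\cC$-modules $E$ are assumed to satisfy $J_\cC E=E$. Put
\[
\Delta(E)=J_\cC\otimes_{J_\cC}E .
\]
This is the vector space $E$, with the action of $H$ given by $h\cdot(ym)=(h\cdot y)m$ for $y\in J_\cC$ and $m\in E$. The functor $\Delta$ is exact, and $\Delta(J_\cC t_d)$ is the left cell representation of $d$.

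\begin{theorem}\label{thm-class}
Let $(W,S)$ be a Coxeter group of finite rank, $\cC$ a two-sided cell, and $\chi$ an admissible specialization.
\begin{enumerate}
\item\label{class-1} For every simple $J_\cC$-module $E$, the $H$-module $\Delta(E)$ has a unique maximal submodule. This submodule is annihilated by $\cH_{\le\cC}$, and the irreducible quotient $L(E)$ has cell $\cC$.
\item\label{class-2} The map $E\mapsto L(E)$ is a bijection from the isomorphism classes of simple $J_\cC$-modules to those of irreducible $H$-modules with cell $\cC$.
\end{enumerate}
In particular, the irreducible complex representations of $W$, those of $H$, and the simple modules of $J=\bigoplus_\cC J_\cC$ are in canonical bijection.
\end{theorem}

\begin{example}
Let $W$ be irreducible and simply laced, and let $\cC_1$ be the cell of $\af$-function value $1$. Then $J_{\cC_1}$ is the algebra of the fundamental groupoid of the Coxeter graph \cite{Xu}. So the irreducible representations of $\af$-function value $1$ correspond to those of the fundamental group of the graph. There is one for a tree, and there is a family indexed by $\bC^\times$ for a graph with one cycle. This agrees with \cite[\S4]{Hu}.
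\end{example}

\subsection{Proof of Theorem \ref{thm-class}}

The product in $\cH_{\le\cC}/\cH_{<\cC}$ specializes to a second product $\circ$ on $J_\cC$. We also use $\circ$ for the action of this algebra on any $H$-module annihilated by $\cH_{<\cC}$. Theorem \ref{thm-tor} with $\fr=\fl=\cH_{\le\cC}$ gives
\begin{equation}\label{eq-idem}
J_\cC\circ J_\cC=J_\cC .
\end{equation}
Given this equality, the argument is formal and follows \cite{LuIII}. By Proposition \ref{prop-J}\eqref{J-comm}, for $x,y\in J_\cC$ and $m\in\Delta(E)$ we have
\begin{equation}\label{eq-circ}
(xy)\circ m=x(y\circ m),\qquad x\circ(ym)=(x\circ y)m .
\end{equation}

Let $E$ be simple, and put $E_0=\{m\in E\mid J_\cC\circ m=0\}$. This is an $H$-submodule. By \eqref{eq-idem} and \eqref{eq-circ} we have $J_\cC\circ E=E$, so $E_0\ne E$. If $m\notin E_0$, then $J_\cC\circ m$ is a nonzero $J_\cC$-submodule, hence equals $E$. Thus $E_0$ is the unique maximal $H$-submodule. The quotient satisfies $J_\cC\circ L(E)=L(E)$, so it has cell $\cC$. This proves \eqref{class-1}.

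Let $V$ be irreducible with cell $\cC$, and consider the $J_\cC$-module $\widehat E=J_\cC\otimes_HV$. The map $\mu:\Delta(\widehat E)\to V$, $x\otimes\xi\mapsto x\circ\xi$, is $H$-linear and onto. It satisfies $x\circ m=x\otimes\mu(m)$. Hence every $m$ with $\mu(m)\ne0$ generates $\widehat E$ over $H$. Since $J_\cC$-submodules are $H$-submodules, all proper $J_\cC$-submodules lie in $\ker\mu$. Their sum is therefore the unique maximal one. The simple quotient $E$ of $\widehat E$ has $L(E)\simeq V$.

Conversely, suppose that $E'$ is simple and $L(E')\simeq V$. Then $x\otimes(m+E'_0)\mapsto x\circ m$ defines a nonzero map $\widehat E\to E'$, which is $J_\cC$-linear by \eqref{eq-circ}. So $E'\simeq E$. This proves \eqref{class-2}. \qed

\subsection{Consequences for the \texorpdfstring{$\af$}{a}-function value}

\begin{corollary}\label{cor-a}\leavevmode
\begin{enumerate}
\item If $0\to V'\to V\to V''\to0$ is an exact sequence of nonzero $H$-modules, then $\af(V)=\max(\af(V'),\af(V''))$.
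\item For each $n\ge1$, the $\af$-function value is constant on every connected component of the variety of $n$-dimensional representations of $H$. In particular, this holds for $\Hom(W,GL_n(\bC))$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\fa\subseteq H$ be spanned by the $b_w$ with $\af(w)>k$. By Theorem \ref{thm-tor}, $\fa^2=\fa$. If $\fa$ annihilates $V'$ and $V''$, then $\fa V=\fa^2V=0$. This proves (1).

In the coordinate ring of the variety, the matrix entries of the elements of $\fa$ generate an ideal equal to its square. This ideal is finitely generated, so it is generated by an idempotent. Hence the locus where $\af\le k$ is both open and closed.
\end{proof}

The last corollary shows that the cells stratify $H$ in the manner of a quasi-hereditary algebra.

\begin{corollary}\leavevmode
\begin{enumerate}
\item Let $\fa$ be the specialization of a based two-sided ideal. For all $H/\fa$-modules $V,V'$, we have $\Ext^*_{H/\fa}(V,V')=\Ext^*_H(V,V')$.
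\item If $E$ is a $J_\cC$-module and $\af(V)<\af(\cC)$, then $\Ext^i_H(\Delta(E),V)=0$ for all $i\ge0$.
\item Each left cell representation $\Delta(J_\cC t_d)$ is a finitely generated projective module over $H/(\cH_{<\cC})_\chi$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm-tor}, $(H/\fa)\otimes^{\mathbf L}_H(H/\fa)\simeq H/\fa$. Hence $(H/\fa)\otimes_H^{\mathbf L}V\simeq V$ for every $H/\fa$-module $V$, and (1) follows by adjunction.

For (2), take $\fa=(\cH_{\le\cC})_\chi$, which annihilates $V$. Theorem \ref{thm-tor} gives $(H/\fa)\otimes_H^{\mathbf L}\fl_\chi=0$ for every based left ideal $\fl\subseteq\cH_{\le\cC}$. So $\Ext^*_H(\fl_\chi,V)=0$. Applying this to $\cH_{\le\cC}$ and $\cH_{<\cC}$ proves the claim for $E=J_\cC$, and hence for its summands $J_\cC t_d$. Every $E$ has a resolution by direct sums of these summands.

For (3), use \eqref{eq-idem} and \eqref{eq-circ} to write $t_d=\sum_iy_i\circ p_i$, with $y_i\in t_dJ_\cC$ and $p_i\in J_\cC t_d$. The maps $x\mapsto xy_i$ from $J_\cC t_d$ to $J_\cC\subseteq H/(\cH_{<\cC})_\chi$ are $H$-linear, and $x=\sum_i(xy_i)\circ p_i$. The dual basis lemma completes the proof.
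\end{proof}

\end{document}
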